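\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Direct indecomposability of Coxeter groups]
{A short proof of the direct indecomposability of infinite irreducible Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Paris and Nuida that an infinite
irreducible Coxeter group, of any rank, is not a direct product of two
nontrivial subgroups. The proof compares the $(-1)$-eigenspaces of the two
components of a simple reflection, and finds that one component is a scalar.
It treats finite, affine and non-affine groups at once, and applies to all
central products. We also recover the list of direct product decompositions of
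the finite irreducible Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to reprove, by a few lines of linear algebra, the
main theorem of K.~Nuida's paper \cite[Theorem 3.3]{Nui}. It says that an
irreducible Coxeter group $W$ of arbitrary rank is directly indecomposable,
unless it is finite of type $B_{2k+1}$, $I_2(4k+2)$ ($k\geq 1$), $E_7$ or $H_3$,
and that in these cases one of the two factors must be the center
(Theorem \ref{thm:main} below).

For infinite groups of finite rank, the theorem is due to L.~Paris \cite{Par},
whose proof rests on D.~Krammer's results \cite{Kra} on essential elements and
their centralizers; see also D.~Qi \cite{Qi}. A second proof for finite rank was
given by Y.~de Cornulier and P.~de la Harpe \cite{Cor-Har}, by means of Zariski
closures. Both proofs need a separate argument for affine groups. Nuida reached
arbitrary rank by determining the centralizer of every normal subgroup generated
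by involutions. This uses Richardson's classification of involutions, results of
Brink and Howlett on normalizers of parabolic subgroups, and a case analysis of
Coxeter graphs. The decompositions of the finite groups were known earlier and
are listed in \cite{Nui,Par}. For their extension to finite complex reflection
groups, see I.~Marin and J.~Michel \cite{Mar-Mic}.

Our argument uses only the first properties of the geometric representation $V$.
Let $W=G_1\times G_2$, and write a simple reflection as $s=ab$ with $a\in G_1$
and $b\in G_2$. One of the two components, say $b$, fixes the root of $s$, and it
follows that
\[
\ker(b+1)\subset\ker(a+1).
\]
The smaller space is stable under $G_1$ and the larger one under $G_2$. Hence
the larger space contains the $W$-submodule generated by the smaller one. If
$b\neq 1$, this submodule is $V$, so that $a=-1$. Thus, modulo the center, each
simple reflection lies in one of the factors. Since the Coxeter graph is
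connected, they all lie in the same factor.

This comparison of eigenspaces is our contribution. The lemma on $V$ that we use
is classical. The passage through central products, and the use of sign
characters for the finite groups, are taken from \cite{Nui}. The longer proofs
give further information which we neither use nor reprove, namely the
description of centralizers in \cite{Nui} and the results on subgroups of finite
index in \cite{Cor-Har,Par,Qi}.

{\bf Contents.}
Section \ref{sec:prelim} fixes notation, proves the classical lemma, and decides
when the center of a finite irreducible Coxeter group splits off. The last point
is needed only for the list of finite exceptions. In Section \ref{sec:main} we
state the key fact on simple reflections (Theorem \ref{thm:key}) and derive the
main theorem from it. Theorem \ref{thm:key} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

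\subsection{Notes on central products}

We write $Z(G)$ for the center of a group $G$. We call $G$ a {\it central
product} of subgroups $G_1$ and $G_2$ if $G=G_1G_2$ and every element of $G_1$
commutes with every element of $G_2$. An element of $G_1\cap G_2$ then commutes
with both subgroups, so it lies in $Z(G)$. A direct product is a central product
with $G_1\cap G_2=1$.

\subsection{Coxeter groups and their root systems}

Let $(W,S)$ be a Coxeter system, where $S$ is nonempty and of any cardinality,
and let $m(s,t)$ be the order of $st$. Two generators are {\it adjacent} in the
Coxeter graph if $m(s,t)\geq 3$, that is, if they do not commute. The system is
{\it irreducible} if this graph is connected.

Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$ and with
the symmetric bilinear form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m(s,t))$,
where $\pi/\infty=0$. Thus $\langle\alpha_s,\alpha_s\rangle=1$, and
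$\langle\alpha_s,\alpha_t\rangle\neq 0$ for adjacent $s,t$. The form may be
degenerate. We use two standard facts \cite[Sections 5.3, 5.4 and 5.6]{Hum}.
\begin{itemize}
\item[{\bf (F1)}] The formula $s\cdot v=v-2\langle\alpha_s,v\rangle\alpha_s$
defines a faithful linear action of $W$ on $V$ which preserves the form.
\item[{\bf (F2)}] The root system $\Phi=\{w\cdot\alpha_s\mid w\in W,\ s\in S\}$
is the disjoint union of $\Phi^+$ and $-\Phi^+$, where $\Phi^+$ is the set of
roots with nonnegative coordinates. Each $w\in W$ sends only finitely many
elements of $\Phi^+$ into $-\Phi^+$.
\end{itemize}
These hold in any rank. Indeed, a given word and finitely many given vectors
involve only finitely many generators, which reduces all but the last assertion
to finite rank. The last one holds because each $s\in S$ permutes
$\Phi^+\smallsetminus\{\alpha_s\}$.

By (F1), we regard $W$ as a subgroup of ${\rm GL}(V)$. The following lemma is
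classical (cf.\ \cite[Chapter V, \S 4 and its exercises]{Bou} and
\cite[Section 6.3]{Hum}). We include the proof to show that the rank plays no
role.

\begin{lem}\label{lem:basic}
Let $(W,S)$ be irreducible.\\
{\bf (i)} If $v\in V$ is not fixed by $W$, then the orbit $W\cdot v$ spans $V$.\\
{\bf (ii)} If $w\in W$ commutes with $s\in S$, then $w\cdot\alpha_s=\pm\alpha_s$.\\
{\bf (iii)} We have $Z(W)=W\cap\{\pm 1\}$. If $W$ is infinite, then $Z(W)=1$.
\end{lem}

\begin{proof}
{\bf (i)} Let $U$ be the span of $W\cdot v$. If $u\in U$ and $s\in S$ satisfy
$s\cdot u\neq u$, then $\alpha_s\in U$, because $u-s\cdot u$ is a nonzero
multiple of $\alpha_s$. Taking $u=v$, we get $\alpha_s\in U$ for some $s$. Taking
$u=\alpha_s$, we get $\alpha_t\in U$ for all $t$ adjacent to $s$. By
connectedness, $U=V$.

{\bf (ii)} The element $w$ preserves the line $\ker(s+1)=\mathbb{R}\alpha_s$. It
also preserves the form, and $\langle\alpha_s,\alpha_s\rangle=1$.

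{\bf (iii)} Scalars are central. Conversely, let $z\in Z(W)$. By (ii),
$z\cdot\alpha_s=\varepsilon_s\alpha_s$ with $\varepsilon_s=\pm 1$ for all
$s\in S$. Since $z$ preserves the form, $\varepsilon_s=\varepsilon_t$ for
adjacent $s,t$. Hence $z=\pm 1$. Finally, if $-1\in W$, then $\Phi$ is finite by
(F2). As $W$ permutes $\Phi$ faithfully, $W$ is then finite.
\end{proof}

\subsection{The center as a direct factor of a finite Coxeter group}

Suppose that $(W,S)$ is irreducible and $Z(W)\neq 1$. By Lemma \ref{lem:basic}
(iii), $W$ is finite and $Z(W)=\{1,z\}$ with $z=-1$. Let $c$ be the product of
all elements of $S$ in some order, and let $h$ be the order of $c$ (the Coxeter
number). We quote the following from the theory of finite reflection groups
\cite[Chapter 2 and Sections 3.7, 3.18, 3.19, 6.4]{Hum}: we have $z=c^{h/2}$, and
the type of $(W,S)$ and the value of $h$ appear in this table.
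\[
\begin{array}{c|ccccccccc}
\text{type} & A_1 & B_n\ (n\geq 2) & D_{2k}\ (k\geq 2) & E_7 & E_8 & F_4 & H_3 & H_4
 & I_2(2k)\ (k\geq 3)\\ \hline
h & 2 & 2n & 4k-2 & 18 & 30 & 12 & 10 & 30 & 2k
\end{array}
\]
Conversely, each group in the table contains $-1$.

Write $W(\mathcal{T})$ for the Coxeter group of type $\mathcal{T}$, with the
conventions $D_3=A_3$ and $I_2(3)=A_2$. Let $W^+$ be the kernel of the
homomorphism ${\rm sgn}:W\to\{\pm 1\}$ that sends every $s\in S$ to $-1$. The
next result is known (cf.\ \cite[Theorem 2.17]{Nui}).

\begin{prop}\label{prop:finite}
Let $(W,S)$ be irreducible, with $1\neq Z(W)\neq W$. A subgroup $K$ with
$W=Z(W)\times K$ exists exactly for the types $B_{2k+1}$, $I_2(4k+2)$
($k\geq 1$), $E_7$ and $H_3$. For $B_{2k+1}$ there are two such subgroups, both
isomorphic to $W(D_{2k+1})$. For $I_2(4k+2)$ there are two, both isomorphic to
$W(I_2(2k+1))$. For $E_7$ and $H_3$ the only one is $W^+$.
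\end{prop}

\begin{proof}
The subgroups $K$ in question are the subgroups of index two that omit $z$, that
is, the kernels of the homomorphisms $\chi:W\to\{\pm 1\}$ with $\chi(z)=-1$. Each
is isomorphic to $W/Z(W)$. By the defining relations, a map $\chi:S\to\{\pm 1\}$
extends to a homomorphism if and only if $\chi(s)=\chi(t)$ whenever $m(s,t)$ is
odd. In that case
\[
\chi(z)=\chi(c)^{h/2}=\Bigl(\prod_{s\in S}\chi(s)\Bigr)^{h/2}.
\]
Type $A_1$ is excluded by hypothesis. The number $h/2$ is even in Case 1 below,
and odd in the other cases.

{\bf Case 1. Types $B_{2k}$, $F_4$, $I_2(4k)$:}
Here $\chi(z)=1$ for every $\chi$.

{\bf Case 2. Types $D_{2k}$, $E_7$, $E_8$, $H_3$, $H_4$:}
All edges have odd labels, so ${\rm sgn}$ is the only nontrivial $\chi$. The
value ${\rm sgn}(z)=(-1)^{|S|}$ is $-1$ exactly for $E_7$ and $H_3$.

{\bf Case 3. Type $B_{2k+1}$:}
A homomorphism $\chi$ is given by its value on one end vertex $s_1$ and its
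common value on the other $2k$ vertices. Thus $\chi(z)=\chi(s_1)$, which is $-1$
for two choices of $\chi$. Realize $W$ as the group of signed permutation
matrices of size $2k+1$. The matrices with an even number of entries $-1$ form a
subgroup $W(D_{2k+1})$ of index two, and it omits $z$.

{\bf Case 4. Type $I_2(4k+2)$:}
Let $S=\{s,t\}$. The two choices with $\chi(s)\neq\chi(t)$ are those with
$\chi(z)=-1$. Since $z=(st)^{2k+1}$, the group $W/Z(W)$ has the Coxeter
presentation of type $I_2(2k+1)$.
\end{proof}

\section{Main results}\label{sec:main}

From here on, $(W,S)$ is an irreducible Coxeter system of arbitrary rank, finite
or infinite. The following fact is proved in Section \ref{sec:proof}, using only
(F1) and Lemma \ref{lem:basic}.

\begin{thm}\label{thm:key}
Let $W$ be a central product of $G_1$ and $G_2$. If $s\in S$ is written as $s=ab$
with $a\in G_1$ and $b\in G_2$, then $a\in Z(W)$ or $b\in Z(W)$.
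\end{thm}

The next statement is \cite[Corollary 3.2]{Nui}, without the hypothesis made
there that $G_1$ and $G_2$ are generated by involutions.

\begin{cor}\label{cor:central}
If $W$ is a central product of $G_1$ and $G_2$, then one of these subgroups is
contained in $Z(W)$.
\end{cor}

\begin{proof}
The subgroups $H_1=G_1Z(W)$ and $H_2=G_2Z(W)$ centralize each other, and
$S\subset H_1\cup H_2$ by Theorem \ref{thm:key}. By symmetry, we may assume that
$S$ meets $H_1$. If $s\in S\cap H_1$ and $t$ is adjacent to $s$, then $t$ does
not commute with $s$. Hence $t\notin H_2$, and so $t\in H_1$. By connectedness,
$S\subset H_1$. Thus $G_2$ centralizes $H_1=W$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.3]{Nui}}]\label{thm:main}
Every infinite irreducible Coxeter group, of arbitrary rank, is directly
indecomposable. A finite irreducible Coxeter group $W$ is directly decomposable
if and only if its type is $B_{2k+1}$, $I_2(4k+2)$ ($k\geq 1$), $E_7$ or $H_3$.
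Up to the order of the factors, its nontrivial decompositions are then the
decompositions $W=Z(W)\times K$ of Proposition \ref{prop:finite}.
\end{thm}

\begin{proof}
Let $W=G_1\times G_2$ with $G_1,G_2\neq 1$. By Corollary \ref{cor:central}, we
may assume that $G_1\subset Z(W)$. Lemma \ref{lem:basic} (iii) then shows that
$W$ is finite, which proves the first assertion. It also shows that $G_1=Z(W)$,
so Proposition \ref{prop:finite} lists all decompositions into two factors.
There is none into more factors: if $W=G_1\times G_2\times G_3$ with all
$G_i\neq 1$, then the product of any two of them has order at least $4$, so each
$G_i$ would equal $Z(W)$.
\end{proof}

\begin{rem}
The results of \cite[Sections 3.2 and 3.3]{Nui} on isomorphisms and
automorphisms of general Coxeter groups use the description of centralizers only
through Corollary 3.2 and Theorem 3.3 of that paper. They can therefore be based
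on the present proof instead.
\end{rem}

\section{The two components of a simple reflection}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Put $\alpha=\alpha_s$. The elements $a$ and $b$ commute with each other, and
hence with $s=ab$. By Lemma \ref{lem:basic} (ii), each of them sends $\alpha$ to
$\pm\alpha$. The two signs are opposite, because $s\cdot\alpha=-\alpha$.
Exchanging the roles of $G_1$ and $G_2$ if necessary, we assume that
\[
b\cdot\alpha=\alpha.
\]
Since $s^2=1$, we have $b^2=a^{-2}\in G_1\cap G_2\subset Z(W)\subset\{\pm 1\}$.
As $b^2$ fixes $\alpha$, we get $b^2=1$, and so $a=sb$.

If $b=1$, we are done. Otherwise choose $u\in V$ with $b\cdot u\neq u$, and put
$v=u-b\cdot u$. Then $v\neq 0$ and $b\cdot v=-v$, so $W\cdot v$ spans $V$ by
Lemma \ref{lem:basic} (i). We show that $a$ negates every vector of this orbit.

Let $w=g_2g_1\in W$ with $g_i\in G_i$, and put $x=g_1\cdot v$. Since $g_1$
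commutes with $b$, we have $b\cdot x=-x$. Therefore
\[
\langle\alpha,x\rangle=\langle b\cdot\alpha,b\cdot x\rangle=-\langle\alpha,x\rangle .
\]
Thus $\langle\alpha,x\rangle=0$, so that $s\cdot x=x$ and
$a\cdot x=sb\cdot x=-x$. Since $g_2$ commutes with $a$, we conclude that
\[
a\cdot(w\cdot v)=ag_2\cdot x=g_2a\cdot x=-g_2\cdot x=-w\cdot v .
\]
Hence $a=-1$ on $V$, and $a\in Z(W)$.
\end{proof}

\begin{rem}
For finite $W$, one can also obtain Corollary \ref{cor:central} from the
classical fact that an irreducible complex representation of $G_1\times G_2$ is a
tensor product, by examining the eigenvalues of a reflection. The argument above
is a substitute for this which does not require $V$ to be irreducible or of
finite dimension.
\end{rem}

\end{document}
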